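\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Ub}{\overline{U}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\RatCurves}{RatCurves^n}
\DeclareMathOperator{\Tan}{Tan}

\begin{document}

\title[Rational curves with a common tangent]{How many minimal rational
curves share a tangent direction?}
\author{Claude}
\date{Autonomous unpublished manuscript}


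\begin{abstract}
Kebekus and Kov\'acs showed that the members of a covering family of
rational curves are determined by their tangent directions at a general
point, provided that the family is proper, that no member has a cusp,
and that the degree is prime to the characteristic. We drop these three
hypotheses and bound the dimension of the set of tangent pairs in terms
of the locus where the family degenerates. In characteristic zero the
bound is optimal.

For proper families without cusps, in any characteristic and any degree,
we show that only finitely many pairs are tangent at a general point.
There are none if the variety has dimension $n\le 3$, or if all
components of the space of curves through the point have dimension at
least $(n-1)/2$. Irreducibility criteria for spaces of minimal rational
curves follow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be an irreducible projective variety of dimension $n$ over an
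algebraically closed field $k$ of characteristic $p\ge 0$. Let
$H\subset\RatCurves(X)$ be a family of rational curves that dominates
$X$. We assume that $H$ is locally closed and of finite type, but it may
be reducible. For $x\in X$, write $H_x$ for the subfamily of curves
through $x$, and $\Tan_x$ for the set of pairs of distinct curves in
$H_x$ that have immersed branches at $x$ with the same tangent line. If
the curves are lines, then $\Tan_x$ is empty. Since minimal rational
curves are used as substitutes for lines, one would like to know the
following.

\begin{question}\label{q:main}
How large can $\Tan_x$ be at a general point $x\in X$?
\end{question}

Kebekus and Kov\'acs proved that $\Tan_x=\emptyset$ if $H$ is proper, if
none of its curves has a cusp, and if, in case $p>0$, some ample line
bundle has degree prime to $p$ on all of them \cite[Thm.~1.3]{KK}. On
complex manifolds they obtained generic injectivity of the tangent map
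when the first two conditions fail only in codimension two
\cite[Thm.~1.4]{KK}. Hwang and Mok then showed that the tangent map is
birational for every minimal component on a complex projective manifold
\cite{HM04}. It need not be an embedding, by examples of
Casagrande--Druel \cite{CD15} and Hwang--Kim \cite{HK15}.

Our answer to Question~\ref{q:main} involves the closure $\Hb$ of the
family in the moduli space of stable maps of genus zero.

\begin{defn}\label{def:B}
A point $c$ of a stable map $g:C\to X$ is \emph{regular} if $C$ is smooth
at $c$ and $dg$ is not zero at $c$. The \emph{degeneracy locus}
$B\subset X$ is the set of images of the non-regular points of all maps
in $\Hb$. For general $x\in X$, set
\[
 b:=\dim\{\,g\in\Hb \mid \text{the image of $g$ contains $x$ and meets
 $B$}\,\},
\]
where $\dim\emptyset=-1$. A curve $\ell\subset X$ is \emph{tame} if there
is a line bundle on $X$ whose degree on $\ell$ is non-zero in $k$.
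\end{defn}

The set $B$ is closed. It is empty if $H$ is proper and has no cuspidal
member. A reducible limit curve contributes only its non-regular points
to $B$, and not its whole image. In characteristic zero all curves are
tame.

\begin{thm}\label{thm:main1}
Assume that $B\neq X$, and let $x\in X$ be a general point.
\begin{enumerate}
\item The curves in $H_x$ that are singular at $x$ form a set of
dimension at most $b$.
\item The pairs in $\Tan_x$ with at least one tame member form a set of
dimension at most $b$. In particular, $\dim\Tan_x\le b$ if $p=0$.
\item In every case $\dim\Tan_x\le b+1$, and equality implies
$\dim H_x\ge b+2$.
\end{enumerate}
\end{thm}

For $B=\emptyset$, parts (1) and (2) contain \cite[Thm.~1.3]{KK}. They
give the same conclusion whenever the curves through a general point
avoid $B$. For every $b\ge 0$, the bound in (2) is attained on a complex
Fano manifold of Picard number one, see Example~\ref{ex:sharp}. On
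complex manifolds the bound takes the following form, which goes beyond
birationality as soon as $\codim B\ge3$.

\begin{cor}\label{cor:complex}
Let $X$ be a complex projective manifold, and $H$ a finite union of
components of $\RatCurves(X)$ such that $H_x$ is proper for general $x$.
Then, for general $x$, either $\Tan_x$ is empty or
\[
 \dim\Tan_x\le\dim H_x+1-\codim_XB .
\]
\end{cor}

Part (3) shows that $\dim\Tan_x<\dim H_x$ whenever $b<\dim H_x$, in every
characteristic. Some hypothesis is needed for this, because the theorem
of Hwang and Mok fails for every $p>0$, see Example~\ref{ex:HM}.

In the setting of \cite[Thm.~1.3]{KK}, with the assumption on the
characteristic removed, we can say more. Two branches \emph{osculate} at
$x$ if they contain the same subscheme of length three supported at $x$.

\begin{thm}\label{thm:main2}
Assume that $H$ is proper and has no cuspidal member, and let $x\in X$ be
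general. Then all curves in $H_x$ are smooth at $x$, and $\Tan_x$ is
finite. It is empty if $n\le3$, or if all components of $H_x$ have
dimension at least $(n-1)/2$.

More precisely, let $(\ell_1,\ell_2)\in\Tan_x$, and let $h_i$ be the
largest dimension of a component of $H_x$ containing $\ell_i$. Then
$\ell_1$ and $\ell_2$ are numerically equivalent, are not tame, do not
osculate at $x$, and
\[
 h_1\ge1,\qquad h_2\ge1,\qquad h_1+h_2\le n-2 .
\]
\end{thm}

The proof also applies to curves through two points. Here the criteria of
Miyaoka \cite[V.3.7.5]{K96} and Kebekus \cite{Keb02} concern a general
second point, whereas the following statement concerns all of them.

\begin{thm}\label{thm:main3}
Assume that $H$ is proper and that all its curves are smooth. If $x\in X$
is general, then only finitely many pairs of distinct curves in $H_x$
have a common point other than $x$.
\end{thm}

\begin{rem}
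We have not been able to remove the coprimality hypothesis of
\cite[Thm.~1.3]{KK} completely. It remains open whether the finite set in
Theorem~\ref{thm:main2} can be non-empty for $p>0$ and $n\ge4$, and
whether equality ever holds in Theorem~\ref{thm:main1}(3).
\end{rem}

Two ideas are taken from \cite{KK}: moving the point of contact while one
of the curves keeps a point fixed, and comparing the resulting
$\P^1$-bundles through their extension classes. The comparison needs
tameness, and Example~\ref{ex:wild} shows that the one-parameter argument
fails without it. We work instead with two-parameter families, where the
relevant class is killed by Frobenius. To reach the range
$h_1+h_2\ge n-1$, we gain a parameter by splitting the point of contact
into two intersection points.

\section{$\P^1$-bundles with a section}\label{sec:bundles}

Fix an embedding of $X$ into a projective space $\P$, and let
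$L=\O_X(1)$. Line bundles and Cartier divisors are mostly written
additively, sections are identified with their images, and $\equiv$
denotes numerical equivalence.

\subsection{Marked families}

A \emph{marked family} over a variety $S$ consists of a $\P^1$-bundle
$\pi:V\to S$, a section $\sigma$, and a rational map
$f:V\dashrightarrow X$ that is defined along $\sigma$ and is not constant
on the general fiber. We require $S$ to be smooth unless $f$ is a
morphism. Write
\[
 \xi:=f\circ\sigma,\qquad L_\xi:=\xi^*L,\qquad N:=\sigma^*\O_V(\sigma).
\]
For $M\in\Pic(X)$, the pull-back of $M$ extends uniquely to a line bundle
$f^*M$ on $V$. If $\delta$ is its degree on the fibers, restriction to
$\sigma$ shows that
\begin{equation}\label{eq:pic}
 f^*M=\delta\sigma+\pi^*(\xi^*M-\delta N).
\end{equation}
The fiber degree $d>0$ of $f^*L$ is the \emph{degree} of the family.

Let $e\in H^1(S,-N)$ be the class of the extension
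\[
 0\to\O_S\to\pi_*\O_V(\sigma)\to N\to0 .
\]
Given an effective Cartier divisor $D$ on $S$, put $A=N-D$. We say that
$D$ \emph{kills} $e$ if the image of $e$ in $H^1(S,-A)$ is zero. This
means that the inclusion $A\to N$ lifts to $\pi_*\O_V(\sigma)$.
Equivalently, $\sigma-\pi^*A$ has a section whose restriction to $\sigma$
is the canonical section of $\O_S(D)$.

\begin{lem}\label{lem:square}
For a marked family over a smooth projective curve, $f^*L$ is nef and
\[
 (f^*L)^2=d\,(2\deg L_\xi-d\deg N).
\]
If this number is not positive, then it is zero and the image of $f$ is a
curve.
\end{lem}

\begin{proof}
The formula follows from \eqref{eq:pic}. The linear system that defines
$f$ has finite base locus. Hence $f^*L$ is nef, and has positive
self-intersection if the image of $f$ is a surface.
\end{proof}

\begin{lem}\label{lem:cone}
Assume that $f$ is a morphism which contracts a section $\tau\ne\sigma$
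to a point $x$. Let $D=\tau^*\sigma$ and $A=N-D$. Then $\xi$ maps $D$ to
$x$, the divisor $D$ kills $e$, and $dA=L_\xi$. If $f$ is unramified on
the fibers along $\tau$, then $A-D$ is the pull-back of $\O(1)$ under the
tangent map from $S$ to the projective space of lines in $T_xX$.
\end{lem}

\begin{proof}
The first assertion is clear. Restriction to $\sigma$ shows that
$\O_V(\tau)=\sigma-\pi^*A$, so the canonical section of $\O_V(\tau)$
shows that $D$ kills $e$. Restricting \eqref{eq:pic} to $\tau$ gives
$0=dD+L_\xi-dN$. Finally, the normal bundle of $\tau$ is $D-A$, and in
the unramified case $df$ makes it a subbundle of $T_xX\otimes\O_S$.
\end{proof}

\subsection{Tangent families}

Two marked families over a smooth variety $S$ are \emph{tangent} if
$\xi_1=\xi_2=:\xi$, and if the maps $df_i:N_i\to\xi^*T_\P$ vanish nowhere
and have the same image at a general point. The two subbundles then
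coincide everywhere, and we identify $N_1=N_2=:N$. The first assertion
below is due to Kebekus and Kov\'acs \cite[Sect.~2]{KK}.

\begin{lem}\label{lem:KK}
Consider two tangent marked families. If $M\in\Pic(X)$ has fiber degrees
$\delta_1$ and $\delta_2$, then $\delta_1e_1=\delta_2e_2$. If the marked
branches osculate over a general point of $S$, then $e_1=e_2$.
\end{lem}

\begin{proof}
The subscheme $2\sigma_i$ has structure sheaf $\O_S\oplus N^{-1}$, so
that
\[
 \Pic(2\sigma_i)=\Pic(S)\oplus H^1(S,-N).
\]
Up to a universal sign, the second component of $\O(\sigma_i)$ is $e_i$.
Indeed, choose local affine fiber coordinates
$w_\alpha=g_{\alpha\beta}w_\beta+h_{\alpha\beta}$ on the complement of
$\sigma_i$. Then $1,w_\alpha$ is a local basis of $\pi_*\O(\sigma_i)$, so
the $h_{\alpha\beta}$ represent $e_i$. On the other hand, $1/w_\alpha$ is
a local equation of $\sigma_i$, with transition functions
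$w_\alpha/w_\beta=g_{\alpha\beta}+h_{\alpha\beta}/w_\beta$.

By \eqref{eq:pic}, the second component of $f_i^*M|_{2\sigma_i}$ is
therefore $\delta_ie_i$. The identification $N_1=N_2$ gives an
isomorphism $2\sigma_1\simeq2\sigma_2$ over $X\times S$, and the first
assertion follows.

The schemes $3\sigma_i$ embed into $X\times S$ and are finite and flat
over $S$. In the osculating case their images agree generically, and
hence everywhere. The resulting isomorphism $3\sigma_1\simeq3\sigma_2$
identifies the ideal sheaves of the $\sigma_i$. These are the line
bundles $\O(-\sigma_i)|_{2\sigma_i}$, so $e_1=e_2$.
\end{proof}

\subsection{Finding a contracted section}

The next two statements are partial converses to Lemma~\ref{lem:cone}.

\begin{prop}\label{prop:curve}
Consider a marked family over a smooth projective curve. Let $D$ be an
effective divisor which kills $e$ and contains a point of $\xi^{-1}(x)$.
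Assume that $A=N-D$ satisfies $d\deg A\ge\deg L_\xi$. Then there is a
section along which $f$ is defined and has the constant value $x$.
\end{prop}

\begin{proof}
Choose a section of $\sigma-\pi^*A$ that cuts out $D$ on $\sigma$. Its
divisor has fiber degree one, so it equals $\tau+\pi^*D'$, where $\tau$
is a section, $D'$ is effective, and $\tau^*\sigma=D-D'$. By
Lemma~\ref{lem:square} and \eqref{eq:pic},
\[
 0\le f^*L\cdot\tau=\deg L_\xi-d\deg A-d\deg D'\le-d\deg D'.
\]
Thus $D'=0$ and $f^*L\cdot\tau=0$. A section of $f^*L$ that is not
identically zero on $\tau$ then has no zero on $\tau$. Since the base
locus is finite, $f$ is defined and constant along $\tau$. Its value is
$x$, because $\tau$ meets $\sigma$ over every point of $D$.
\end{proof}

Over a surface, the hypothesis on $e$ can be replaced by a numerical one.
We use the following vanishing theorem. \emph{If $A$ is a nef and big
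line bundle on a smooth projective surface $S$, then $H^1(S,-qA)=0$ for
all $q\gg0$, and for all $q\ge1$ if $p=0$.} It is due to Ramanujam
\cite{Ram72} for $p=0$, and to Szpiro and Lewin-M\'en\'egaux
\cite{Szp79,LM81} for $p>0$. See \cite{DF15} for an effective version.

\begin{prop}\label{prop:surface}
Consider a marked family over a smooth projective surface $S$. Let $D$ be
an effective divisor with a component that $\xi$ contracts to $x$. Assume
that $A=N-D$ is nef and big, and that $dA-L_\xi$ is nef. Then the general
curve of the family contains $x$.
\end{prop}

\begin{proof}
If $p=0$, then $D$ kills $e$ by the vanishing theorem. If $p>0$, pull the
family back by the $j$-th iterate of the $k$-linear Frobenius morphism.
This preserves the hypotheses, and replaces $H^1(S,-A)$ by a group
isomorphic to $H^1(S,-p^jA)$, which is zero for large $j$. So we may
again assume that $D$ kills $e$.

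The indeterminacy locus of $f$ has dimension at most one. Hence $f$ is a
morphism over a dense open set $S^\circ\subset S$. A general hyperplane
section $T\subset S$ is smooth and irreducible, is not contained in $D$,
and meets both $S^\circ$ and the given component of $D$. The family
restricts to a marked family of degree $d$ over $T$, and
Proposition~\ref{prop:curve} applies with the divisor $D|_T$. All curves
over $T\cap S^\circ$ therefore contain $x$. The curves $T$ sweep out a
dense subset of $S$, and containing $x$ is a closed condition on
$S^\circ$.
\end{proof}

\section{Tangent pairs and their limits}

\subsection{The compactified family}

In every characteristic, stable maps of bounded degree form a proper
algebraic stack with finite stabilizers and projective coarse moduli
space \cite{AO01}. Such a stack admits a finite surjective morphism from
a scheme \cite[Thm.~2.7]{EHKV}. Finite covers do not affect the
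dimensions in our statements. We may thus take $\Hb$ to be a disjoint
union of projective varieties, each finite over a component of the
closure of $H$, carrying a family of stable maps
\[
 \pi:\Ub\to\Hb,\qquad \iota:\Ub\to X .
\]
From now on, $H\subset\Hb$ denotes the dense open set of maps with domain
$\P^1$ that are birational onto their images, and $U:=\pi^{-1}(H)$. This
may enlarge the original family, but it changes neither $B$, nor $b$, nor
the dimension of the general $H_x$. Each curve in $X$ corresponds to at
most finitely many points of $H$. The words ``distinct curves'' always
refer to subsets of $X$.

The non-regular points form a closed subset of $\Ub$, so $B$ is closed. A
map in $\Hb$ whose image avoids $B$ is an unramified map from $\P^1$.

\begin{lem}\label{lem:contract}
Let $S$ be a smooth variety and $S\to\Ub$ a morphism whose image meets
$U$ and consists of regular points. Then the induced family of pointed
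curves agrees, over a dense open subset of $S$ and near the whole marked
section, with a marked family over $S$.
\end{lem}

\begin{proof}
Let $\pi:C\to S$ be the induced family, with section $\sigma$. On each
fiber, $\O_C(\sigma)$ has degree one on the marked component and degree
zero on the others. It is therefore globally generated there, with
$h^0=2$ and $h^1=0$. We obtain a birational morphism from $C$ to the
$\P^1$-bundle $V$ associated with $\pi_*\O_C(\sigma)$. It maps the marked
components isomorphically and contracts the others to points outside the
image of $\sigma$. By Zariski's main theorem it is an isomorphism near
$\sigma$, and $\iota$ induces the required map $V\dashrightarrow X$.
\end{proof}

\subsection{The space of tangent pairs}

The following is a variant of Kebekus' theorem on the finiteness of the
tangent map \cite[Thm.~3.4]{Keb02}.

\begin{lem}\label{lem:finite}
If $x\notin B$, then the tangent map from $U\cap\iota^{-1}(x)$ to the
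space of lines in $T_xX$ has finite fibers.
\end{lem}

\begin{proof}
Otherwise choose a curve in a fiber, and let $T$ be the normalization of
its closure in $\Ub$. Lemma~\ref{lem:contract} gives a marked family over
$T$ with $\xi$ constant. Moreover, $N$ is a constant subbundle of
$T_xX\otimes\O_T$. By Lemma~\ref{lem:square} the image of the family is a
single curve. But a single curve accounts for only finitely many points
of $U\cap\iota^{-1}(x)$.
\end{proof}

Let $\Tan\subset U\times U$ be the locally closed set of pairs
$(u_1,u_2)$ such that $\iota(u_1)=\iota(u_2)\notin B$, the two tangent
lines agree, and the two curves are distinct. For $x\notin B$, its fiber
over $x$ maps onto $\Tan_x$ with finite fibers. By
Lemma~\ref{lem:finite}, both projections $\Tan\to U$ are quasi-finite.

\subsection{Moving the marked point}

Let $W$ be a projective variety with a morphism $W\to\Ub$. Write $C\to W$
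for the induced family of stable maps, $\sigma$ for its section, and
$\iota:C\to X$ for the evaluation.

\begin{lem}\label{lem:moving}
Assume that $\dim W=n+m$, that $\iota\circ\sigma$ is surjective, and that
$W\to\Hb$ is generically finite onto its image, which meets $H$. Let
$Y\subsetneq C$ be closed, and let $r\ge1$ be an integer with $m\ge b+r$.
Then for general $x\in X$ there is an irreducible closed subset
$S\subset\iota^{-1}(x)\subset C$ of dimension $r$ such that
\begin{enumerate}
\item $S$ meets $\sigma(W)$, but is not contained in $Y\cup\sigma(W)$,
\item $S\to\Hb$ is generically finite onto its image, which meets $H$,
and
\item the images of all maps parametrized by $S$ avoid $B$.
\end{enumerate}
\end{lem}

\begin{proof}
The scheme $C$ is flat over $W$ with irreducible generic fiber, hence
irreducible of dimension $n+m+1$. Choose a dense open set
$W^\circ\subset W$ that maps quasi-finitely to $H$. Enlarge $Y$ so that
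it contains $\sigma(W)$ and the preimage of $W\setminus W^\circ$. For
general $x$, the fiber $\iota^{-1}(x)$ has pure dimension $m+1$ and meets
$Y$ in dimension at most $m$. Also, $\iota^{-1}(x)\cap\sigma(W)$ has an
$m$-dimensional component $G$ that meets $\sigma(W^\circ)$.

Let $F$ be a component of $\iota^{-1}(x)$ that contains $G$, and let
$h:F\to\Hb$ be the natural map. It is quasi-finite over $W^\circ$, so
$\dim h(F)=m+1$ and $\dim h(G)=m$. Embed $\Hb$ into a projective space,
and let $\Lambda$ be a general linear subspace of codimension $m+1-r$.
Since
\[
 b<m+1-r\le m,
\]
the space $\Lambda$ meets $h(G)$, and misses the $b$-dimensional set of
Definition~\ref{def:B}. As its codimension is less than $\dim h(F)$,
Bertini's irreducibility theorem \cite[Thm.~6.10]{Jou83} shows that
$S:=h^{-1}(\Lambda)$ is irreducible. Finally, $h(F\setminus Y)$ contains
a dense open subset of $h(F)$. So $S$ is not contained in $Y$, has
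dimension $r$, and satisfies (2).
\end{proof}

In applications we replace $S$ by a resolution of singularities, which
exists because $r\le2$. The pull-back of $C$ to $S$ is then a
$\P^1$-bundle whose fibers map to $X$ without ramification. Besides
$\sigma$, it has a tautological section $\tau$ that is contracted to $x$.
We are thus in the situation of Lemma~\ref{lem:cone}, with $D\ne0$.

\section{Proofs of the main theorems}

\subsection{Proof of Theorem~\ref{thm:main1}}\label{sec:proof1}

\subsubsection*{Singular curves}

A curve that is singular at a point outside $B$ has two branches there.
Let $Z$ be an irreducible component of
\[
 \{(u,u')\in U\times_HU\mid u\ne u',\ \iota(u)=\iota(u')\}
\]
that dominates $X$, and write $\dim Z=n+m$. Assume that $m>b$. The map
$Z\to H$ is quasi-finite, so Lemma~\ref{lem:moving} applies to the
closure $W$ of $Z$, with $r=1$ and with $Y$ the preimage of
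$W\setminus Z$.

We obtain a ruled surface with sections $\sigma\ne\sigma'$ such that
$f\circ\sigma=f\circ\sigma'$. Since $f$ is unramified on the fibers, the
locus where these sections agree is open and closed, hence empty.
Restricting \eqref{eq:pic} to $\sigma'$ gives $\deg N=0$. But
Lemma~\ref{lem:cone} gives $\deg N=\frac1d\deg L_\xi+\deg D>0$. This
proves (1). Compare \cite[Sect.~2]{Keb02} for this argument.

\subsubsection*{Setup for tangent pairs}

Let $Z\subset\Tan$ be an irreducible locally closed subset that dominates
$X$, and write $\dim Z=n+m$. Let $W\subset\Ub\times\Ub$ be its closure,
and let $\ell_1(z),\ell_2(z)$ be the images of the two maps associated
with $z\in W$. Number them so that their degrees satisfy $d_1\le d_2$.

\begin{lem}\label{lem:genfinite}
If $m>b$, then the map $Z\to H$ given by the first curve is generically
finite onto its image.
\end{lem}

\begin{proof}
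The fiber of $Z$ over a general point $x$ has dimension $m$ and maps
quasi-finitely to $H_x$. Hence there is a point $z\in Z$ such that
$\ell:=\ell_1(z)$ avoids $B$. If the lemma fails, then $z$ lies on a
curve in $Z$ along which the first curve is constant. Let $T$ be the
normalization of its closure in $W$. Since $Z\to U$ is quasi-finite, the
point of contact maps $T$ onto $\ell$. In particular, it avoids $B$, and
Lemma~\ref{lem:contract} gives two tangent marked families over $T$.

The first family is constant, so $d_1\deg N=2\deg L_\xi>0$ by
Lemma~\ref{lem:square}. Then $2\deg L_\xi-d_2\deg N\le0$, and the image
of the second family is a curve as well. This curve contains
$\xi(T)=\ell$, so the two curves of a general pair over $T$ coincide.
This contradicts the definition of $\Tan$.
\end{proof}

\begin{prop}\label{prop:bound}
We have $m\le b+1$. If the general pair in $Z$ has a tame member, or if
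its marked branches osculate, then $m\le b$.
\end{prop}

\begin{proof}
Put $r=1$ in the two special cases, and $r=2$ otherwise. Assume that
$m\ge b+r$. By Lemma~\ref{lem:genfinite}, we can apply
Lemma~\ref{lem:moving} to the family $C\to W$ of first curves. Let $Y$ be
the union of the preimage of $W\setminus Z$ and the set
\[
 \{(z,c)\in C\mid\iota(c)\in\ell_2(z)\}.
\]
It is closed, and $Y\neq C$ because the curves of a general pair are
distinct.

Let $S$ be the resulting smooth projective curve or surface. Over $S$,
the point of contact lies on a first curve, and hence outside $B$.
Lemma~\ref{lem:contract} therefore gives two tangent marked families over
$S$. The first is as in Lemma~\ref{lem:cone}. So we have a divisor
$D\ne0$ which kills $e_1$ and is contracted to $x$ by $\xi$, and $A=N-D$
satisfies $d_1A=L_\xi$. In particular, both $A$ and
\[
 d_2A-L_\xi=(d_2-d_1)A
\]
are nef. We will show that the general curve of the second family
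contains $x$. This contradicts the fact that $S$ does not map into $Y$.

Suppose that $r=2$. The tangent map of the first family at $x$ is
generically finite on $S$, by Lemmas~\ref{lem:finite} and
\ref{lem:moving}(2). By Lemma~\ref{lem:cone}, the bundle $A-D$ is big,
and then so is $A$. Proposition~\ref{prop:surface} applies to the second
family.

Suppose that $r=1$. By Proposition~\ref{prop:curve}, it suffices to show
that $e_2$ is a scalar multiple of $e_1$. In the osculating case this is
Lemma~\ref{lem:KK}. In the tame case, the same lemma gives
$\delta_1e_1=\delta_2e_2$, where $\delta_1$ and $\delta_2$ are not both
zero in $k$. If $\delta_2$ were zero in $k$, then $e_1=0$. The first
bundle would then have a section disjoint from $\sigma_1$. By
\eqref{eq:pic}, the degree of $f_1^*L$ on it would be
$\deg(L_\xi-d_1N)=-d_1\deg D<0$, which is impossible. Hence $\delta_2$ is
invertible in $k$.
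\end{proof}

\subsubsection*{End of proof}

Degrees of line bundles are locally constant in families, so having a
tame member is an open and closed condition on $\Tan$. Apply
Proposition~\ref{prop:bound} to the components of $\Tan$ that dominate
$X$. This gives (2) and the inequality in (3). If $m=b+1$ for such a
component, then Lemma~\ref{lem:genfinite} shows that its first curves
form a dominating family of dimension $n+m$. Hence
$\dim H_x\ge m+1=b+2$. \qed

\subsection{Pairs of curves through two points}

For the rest of this section, $H$ is proper and has no cuspidal member.
Thus $H=\Hb$, $B=\emptyset$ and $b=-1$.

A \emph{family of secant pairs} is an irreducible closed subset
$W\subset(U\times_HU)^2$ with the following properties. Let
$f_i:V_i\to X$, for $i=1,2$, be the two families over $W$, with their
sections $\sigma_i$ and $\sigma_i'$. We require that
\[
 f_1\circ\sigma_1=f_2\circ\sigma_2=:\xi,\qquad
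 f_1\circ\sigma'_1=f_2\circ\sigma'_2=:\eta,
\]
that $\sigma_i\ne\sigma'_i$, and that the two curves over a general point
of $W$ are distinct. Let $\Delta_i\subset W$ be the effective Cartier
divisor where $\sigma_i$ and $\sigma_i'$ meet.

\begin{prop}\label{prop:secant}
There is no family of secant pairs $W$ of dimension $n+1$, with $\xi$
surjective, such that $\xi(\Delta_1\cap\Delta_2)=X$ or
$\Delta_1=\Delta_2$.
\end{prop}

\begin{proof}
Assume that $W$ is such a family, with degrees $d_1\le d_2$. Let
$\Theta\subset W$ be the closed subscheme where $\xi=\eta$. The morphisms
$V_i\to X\times W$ are unramified, so their diagonals are open. It
follows that
\begin{equation}\label{eq:clopen}
 \text{$\Delta_1$ and $\Delta_2$ are open and closed subschemes of
 $\Theta$.}
\end{equation}

\emph{Step 1: a surface.} Let $x\in X$ be general. By
Theorem~\ref{thm:main1}(1), all curves through $x$ are smooth there. The
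fiber $W_x=\xi^{-1}(x)$ has pure dimension one. It has finite
intersection with $\Delta_1$, with $\Delta_2$, and with the locus where
the two curves coincide. Choose $z\in W_x$, taking
$z\in\Delta_1\cap\Delta_2$ under the first hypothesis. Let $F$ be a
component of $f_1^{-1}(x)$ through $\sigma_1(z)$.

Since $\dim V_1=n+2$ and $x$ is general, $F$ is a surface. For the same
reason, it lies in none of the following proper closed subsets of $V_1$:
the sections $\sigma_1$ and $\sigma_1'$, the preimages of $\Delta_1$ and
$\Delta_2$, and the set $Y$ of points whose image lies on the
corresponding second curve.

Pull all data back to $F$, keeping the notation. The first family
acquires a section $\tau$ that is contracted to $x$. Put
$D=\tau^*\sigma_1\ne0$ and $D'=\tau^*\sigma'_1$, and let $N_i$ be the
normal bundle of $\sigma_i$. Restricting \eqref{eq:pic} to $\sigma'_i$
gives
\begin{equation}\label{eq:Ni}
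 N_i\equiv\Delta_i+\tfrac1{d_i}(L_\xi-L_\eta).
\end{equation}
By Lemma~\ref{lem:cone}, $A:=N_1-D\equiv\frac1{d_1}L_\xi$. Combining
these formulas, and then exchanging the roles of $\sigma_1$ and
$\sigma_1'$, we find
\begin{equation}\label{eq:Delta}
 \Delta_1\equiv D+\tfrac1{d_1}L_\eta\equiv D'+\tfrac1{d_1}L_\xi .
\end{equation}

\emph{Step 2: $L_\xi$ is big on $F$.} Let $\Gamma$ be a component of $D$.
It is identified with a component of $W_x$. As $\xi$ is constant on
$\Gamma$, Lemma~\ref{lem:square} gives $N_i\cdot\Gamma\le0$, with
equality only if the $i$-th curve is constant along $\Gamma$.

Since all curves are smooth at $x$, every point of $\Gamma\cap\Theta$
lies in both $\Delta_1$ and $\Delta_2$. So
$\Delta_1\cdot\Gamma=\Delta_2\cdot\Gamma$ by \eqref{eq:clopen}, and
\eqref{eq:Ni} gives $N_1\cdot\Gamma\le N_2\cdot\Gamma$. If
$N_1\cdot\Gamma$ were zero, both curves would thus be constant along
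$\Gamma$. They are distinct, so their intersection is finite, and all
marked points would be constant too. This is absurd. Hence
$D\cdot\Gamma=N_1\cdot\Gamma<0$ for all $\Gamma$, and $D^2<0$.

By Lemma~\ref{lem:cone}, the bundle $A-D$ is nef. As $A\cdot D=0$, we
obtain $A^2=(A-D)^2-D^2>0$.

\emph{Step 3: comparison of $\Delta_1$ and $\Delta_2$.} The set
$D\cap D'$ is contained in $\sigma_1(W_x\cap\Delta_1)$, so it is finite.
By \eqref{eq:Delta} and Step 2, the divisor $\Delta_1$ is nef and big on
$F$. Pull everything back to a resolution $S\to F$. By the Hodge index
theorem, $\Delta_1$ is connected on $S$. Under either hypothesis it meets
$\Delta_2$. Now \eqref{eq:clopen} shows that $\Delta_2=\Delta_1+R$ with
$R$ effective.

By \eqref{eq:Ni} and \eqref{eq:Delta},
\[
 A_2:=N_2-(D+R)\equiv\tfrac1{d_2}L_\xi+
 \bigl(\tfrac1{d_1}-\tfrac1{d_2}\bigr)L_\eta .
\]
So $A_2$ is nef and big, and $d_2A_2-L_\xi$ is nef. Apply
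Proposition~\ref{prop:surface} to the second family and the divisor
$D+R$. The general second curve contains $x$, that is, $F\subset Y$. This
contradicts Step~1.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main2}}

By Theorem~\ref{thm:main1}, the curves in $H_x$ are smooth at $x$, the
set $\Tan_x$ is finite, and no member of a pair in $\Tan_x$ is tame.
Proposition~\ref{prop:bound}, applied to the components of the osculating
locus in $\Tan$, shows that no pair osculates at $x$.

Let $(\ell_1,\ell_2)\in\Tan_x$. Since $x$ is general, every component of
$\Tan$ with a point over $x$ dominates $X$ and has dimension $n$.
Likewise, if a component $H'$ of $H$ contains a curve through $x$, then
$H'_x$ has pure dimension $\dim H'+1-n$.

\subsubsection*{The numerical classes}

Let $W$ be the closure of a component of $\Tan$ containing our pair, with
degrees $d_1\le d_2$. The two $\P^1$-bundles $V_i\to W$ have sections
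with the same normal bundle $N\subset\xi^*T_\P$. For a
$\mathbb Q$-divisor class $a$ on $W$, the number
$(\sigma_i+\pi^*a)^{n+1}$ is a universal polynomial in $N$ and $a$, so it
does not depend on $i$.

Take $a=\frac1{d_1}L_\xi-N$. On $V_1$, the class $\sigma_1+\pi^*a$ is
$\frac1{d_1}f_1^*L$, whose $(n+1)$-st power vanishes. On $V_2$,
\[
 \sigma_2+\pi^*a=\tfrac1{d_2}f_2^*L+c\,\pi^*L_\xi,\qquad
 c=\tfrac1{d_1}-\tfrac1{d_2}\ge0 .
\]
This is a sum of nef classes, and its $(n+1)$-st power is at least
$(n+1)c^nL_\xi^n$. As $L_\xi^n>0$, we get $d_1=d_2$. This holds for every
very ample $L$, so $\ell_1\equiv\ell_2$.

Lemma~\ref{lem:genfinite} now applies with either numbering. Each
$\ell_i$ thus lies in a component of $H$ of dimension at least $n$, and
$h_i\ge1$.

\subsubsection*{Splitting the point of contact}

Assume that $h_1+h_2\ge n-1$. Choose components $H_i\subset H$ of
dimension $n-1+h_i$ containing $\ell_i$. Let $P_i\subset U\times_HU$ be
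the part over $H_i$, which has dimension $n+1+h_i$, and let
$\xi_i,\eta_i:P_i\to X$ be the two evaluations. Let
$z\in P_1\times P_2$ be the point where the curves are $\ell_1,\ell_2$
and all four marked points lie over $x$.

Choose \'etale coordinates $u_1,\dots,u_n$ at the smooth point $x\in X$,
with $du_1$ non-zero on the common tangent line. Near $z$, the function
$t_i=u_1\circ\eta_i-u_1\circ\xi_i$ generates the ideal of the diagonal of
$P_i$. We can therefore write
\[
 u_j\circ\eta_i-u_j\circ\xi_i=t_iv_{ij}\qquad(j=2,\dots,n)
\]
with regular functions $v_{ij}$. On the diagonal, $v_{ij}$ is the slope
$du_j/du_1$ of the $i$-th curve. Consider the $2n$ equations
\[
 u_j\circ\xi_1=u_j\circ\xi_2\ \ (1\le j\le n),\qquad t_1=t_2,\qquad
 v_{1j}=v_{2j}\ \ (2\le j\le n).
\]
They hold at $z$, and near $z$ they imply $\xi_1=\xi_2$ and
$\eta_1=\eta_2$. Let $Q$ be a component of their zero set through $z$.
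Then
\[
 \dim Q\ge h_1+h_2+2\ge n+1 .
\]
Near $z$, the set $Q\cap\{t_1=0\}$ is contained in $\Tan$, which has
dimension $n$ there. Hence $\dim Q=n+1$, the function $t_1=t_2$ is not
identically zero on $Q$, and $Q\cap\{t_1=0\}$ contains an open subset of
a component of $\Tan$ that dominates $X$. The closure of $Q$ is thus a
family of secant pairs with $\xi(\Delta_1\cap\Delta_2)=X$. This
contradicts Proposition~\ref{prop:secant}.

We have shown that $2\le h_1+h_2\le n-2$. Both criteria for the emptiness
of $\Tan_x$ follow. \qed

\subsection{Proof of Theorem~\ref{thm:main3}}

If the assertion fails, there is a family of secant pairs $W$ with $\xi$
surjective and $\dim W\ge n+1$. After cutting with general hyperplanes,
we may assume that $\dim W=n+1$. Since all curves are smooth, the maps
$V_i\to X\times W$ are closed embeddings. Hence
$\Delta_1=\Theta=\Delta_2$, contrary to Proposition~\ref{prop:secant}.
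\qed

\section{Applications and examples}

\subsection{Complex manifolds}

\begin{proof}[Proof of Corollary~\ref{cor:complex}]
For general $x$, the curves of $H_x$ are dense among the maps in $\Hb$
through $x$. As $H_x$ is proper, they are all of them. By
\cite[Thm.~3.3]{Keb02} they are immersed at $x$, so $B\ne X$.

All curves of $H_x$ are free, and the evaluation morphism is smooth along
free curves \cite[II.3.11, II.3.5.4]{K96}. Among the free curves, those
that meet $B$ therefore have codimension at least $\codim_XB-1$. Passing
to the fiber over a general point, we find that
\begin{equation}\label{eq:b}
 b=-1\qquad\text{or}\qquad b\le\dim H_x+1-\codim_XB .
\end{equation}
Now apply Theorem~\ref{thm:main1}(2).
\end{proof}

\subsection{Irreducibility questions}

The next result extends \cite[Thm.~5.1]{KK}, which is the case $k=\C$,
$B=\emptyset$. The argument is the one given there.

\begin{cor}
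Let $X$ be smooth, and let $H$ be a finite union of components of
$\RatCurves(X)$ with $B\ne X$. Assume that, for general $x$, the family
$H_x$ is proper, consists of free curves, and has all its components of
dimension at least $h$. Then $H_x$ is irreducible in each of the
following cases.
\begin{enumerate}
\item All curves of $H$ are tame, and $2h\ge n+b$.
\item The family $H$ is proper, has no cuspidal member, and $2h\ge n-1$.
\end{enumerate}
\end{cor}

\begin{proof}
We use the universal family over $H\subset\RatCurves(X)$. By freeness,
its fiber over $x$ is smooth, and distinct points of $H_x$ give distinct
curves \cite[Lem.~5.2]{KK}. Suppose that this fiber has two components.
They are disjoint and proper, and their tangent maps to $\P^{n-1}$ are
finite by Lemma~\ref{lem:finite}. Their fiber product over $\P^{n-1}$ is
thus non-empty, of dimension at least $2h-n+1$. Each of its points gives
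either a pair in $\Tan_x$, or two branches of one curve at $x$. This
contradicts Theorem~\ref{thm:main1} in case (1), and
Theorem~\ref{thm:main2} in case (2).
\end{proof}

\subsection{Optimality of the bound}

The manifolds in the next example are among the Veronese double cones of
Hwang and Kim, who described their minimal rational curves and studied
the ramification of the tangent map \cite{HK15}.

\begin{example}\label{ex:sharp}
Let $k=\C$ and $n\ge5$. Let $X\subset\P(1^n,2,3)$ be given by
$y^2=\Phi(w,z)$, where $w=(w_0,\dots,w_{n-1})$, $z$ and $y$ have weights
$1$, $2$ and $3$, and $\Phi$ is general of degree $6$. This is a Fano
manifold with $-K_X=\O_X(n-1)$. Let $H$ be the union of the dominating
families of curves of $\O_X(1)$-degree one. It is proper, and
$\dim H_x=n-3$. We claim that
\[
 \dim\Tan_x=b=n-5 .
\]

In suitable coordinates $\Phi=z^3+g_4(w)z+g_6(w)$. A curve of degree one
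either projects isomorphically onto a line in $\P^{n-1}$, or is one of
the Weierstrass curves over the points of $\P^{n-1}$. Hence
$B\subset\{y=z=g_4=g_6=0\}$, which has codimension three in $X$. By
\eqref{eq:b} we have $b\le n-5$. In view of Theorem~\ref{thm:main1}, it
remains to show that $\dim\Tan_x\ge n-5$.

Coordinate changes preserving the shape $y^2=\Phi$ act transitively on
the points with $w\ne0$ and $y\neq0$. We may therefore take $x$ to be the
point $w=(1,0,\dots,0)$, $z=0$, $y=1$, and $\Phi$ general subject to
$\Phi(x)=1$. Substitute
\[
 w=(1,tv),\qquad z=z_1t+z_2t^2,\qquad v\in\C^{n-1},
\]
and expand $\sqrt\Phi=1+\sum_{j\ge1}c_jt^j$. The polynomial
$c_j(v,z_1,z_2)$ is homogeneous of degree $j$ for the weights $1,1,2$.
The restriction of $\Phi$ is the square of a polynomial $y(t)$ of degree
at most three if and only if $c_4=c_5=c_6=0$. For $v\ne0$ we then get a
curve in $H_x$ with tangent vector $(v,z_1)$. The curve determines
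$(v,z_1,z_2)$ up to weighted scaling.

Let $K\subset\C^{n+2}$ be defined by the six equations
\[
 c_j(v,z_1,z_2)=0,\qquad
 \frac{c_j(v,z_1,z_2')-c_j(v,z_1,z_2)}{z_2'-z_2}=0\qquad(j=4,5,6).
\]
It contains the origin, and its components have dimension at least
$n-4\ge1$. Since the Weierstrass curve through $x$ is elliptic, the
origin is the only point of $K$ with $v=0$.

At a point of $K$ with $v\ne0$ and $z_2=z_2'$, the series
$\partial\sqrt\Phi/\partial z_2=t^2\Phi_z/2y$ has no terms of degree $4$,
$5$ or $6$. Comparing degrees, we see that the restrictions of $\Phi$ and
$\Phi_z$ have the form $(y^2,yl)$ with $\deg l\le1$. Such pairs depend on
$3+2$ parameters. For fixed $(v,z_1,z_2)$ with $v\neq0$ and varying
$\Phi$, the two restrictions range over all pairs of polynomials of
degrees at most $6$ and $4$, the first with constant term $1$. These form
an affine space of dimension $11$. So the condition has codimension at
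least six in the space of all $\Phi$, and for general $\Phi$ we get
$\dim K\cap\{z_2=z_2'\}\le(n+1)-6<n-4$.

A general point of any component of $K$ thus has $v\ne0$ and
$z_2\ne z_2'$, and gives a pair in $\Tan_x$. Dividing by the scaling, we
obtain $\dim\Tan_x\ge n-5$.
\end{example}

\subsection{Two examples in positive characteristic}

Let $p>0$. The first example shows that the tangent map of a minimal
component need not be generically injective, even if $X$ is smooth and
the general curve is smooth and free.

\begin{example}\label{ex:HM}
On the torus with coordinates $s,t$, the involution
$\theta(s,t)=(st^p,t^{-1})$ exchanges the characters $u=s$ and $v=st^p$.
Choose a smooth projective toric surface $\Sigma$ on which $\theta$ acts
and on which $u$ and $v$ define morphisms to $\P^1$. Let $E$ be an
ordinary elliptic curve. Let $X$ be the quotient of $\Sigma\times E$ by
the free involution given by $\theta$ and translation by a point of order
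two.

The images of the curves $\{u=c\}\times\{a\}$, for $c\in k^*$ and
$a\in E$, are smooth rational curves with trivial normal bundle. They are
dense in an irreducible component $H\subset\RatCurves(X)$, and $H_x$ is
finite for general $x$. The component also contains the images of the
curves $\{v=c\}\times\{a\}$. Since $du/u=dv/v$, two distinct curves of
$H$ are tangent at a general point of $X$.
\end{example}

The second example shows why surfaces are needed for curves that are not
tame. It is a complete one-parameter family of tangent pairs of smooth
curves. All first curves contain a point $x$, and the point of contact
passes through $x$, but the general second curve misses $x$.

\begin{example}\label{ex:wild}
Let $\varphi:\P^3\to X$ be the bijective morphism given by all monomials
of degree $p$ in $w_0,w_1$, together with those in $w_2,w_3$. Choose
distinct $a_0,\dots,a_3\in k$, and set
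\[
 M_1=\diag(a_0,\dots,a_3),\qquad M_2=M_1+\diag(0,0,1,1),\qquad
 o=(1,1,1,1).
\]
Let $w(t)=(M_1+t)^{-1}o$, and let $\ell_i(t)$ be the line spanned by
$w(t)$ and $M_iw(t)$. Extend these to all $t\in\P^1$ by taking limits.
Then $w(\infty)=o$, and $o\in\ell_1(t)$ for all $t$. From
\[
 (M_2+t)w=o+(0,0,w_2,w_3),\qquad (M_2+t-1)w=o-(w_0,w_1,0,0)
\]
one sees that $o\notin\ell_2(t)$ for general $t$. One also sees that
every $\ell_i(t)$ is mapped isomorphically to $\P^1$ by $[w_0:w_1]$ or by
$[w_2:w_3]$. These projections factor through $X$, so all the curves
$\varphi(\ell_i(t))$ are smooth. They are tangent at $\varphi(w(t))$,
because Euler's formula shows that $d\varphi$ annihilates the direction
$(M_2-M_1)w=(0,0,w_2,w_3)$. Take $x=\varphi(o)$.
\end{example}

\end{document}
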